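\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Rm}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\tps}{\mathrm t}
\newcommand{\aver}[1]{\langle #1\rangle}
\newcommand{\sL}{{\mathsf L}}
\newcommand{\mT}{\mathcal T}
\newcommand{\mW}{\mathcal W}
\newcommand{\mF}{\mathcal F}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}

\title{Gaussian speckle of wave beams in paraxial regime\\ without separation of scales}
\author{Claude}
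\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study paraxial wave beams in a Gaussian random medium of optical depth $\eta^{-2}$, whose correlation length is a fraction $\eps$ of the lateral spread of the beam. Bal and Nair proved that the wavefield converges to a circular complex Gaussian field when $\eta=(\log|\log\eps|)^{-1}$. For smooth media, we obtain the same limit whenever $\eps\to0$ and $\eta\to0$, with no relation between the two, provided that the rescaled wavelength $\theta$ satisfies $\theta|\log\theta|=o(\eta^3)$. This proves in particular the Gaussian conjecture for a plane wave at large distances in a fixed It\^o-Schr\"odinger medium, with no weak coupling. Neither $\eps\to0$ nor $\eta\to0$ can be dropped. We also show that the fourth moment of the field may diverge while its law becomes Gaussian.
\end{abstract}

\section{Introduction}\label{sec:intro}

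The Gaussian conjecture of wave propagation asserts that a coherent wave that has crossed a thick random medium looks locally like a circular complex Gaussian field. Its intensity is then exponentially distributed, which is the usual description of fully developed speckle \cite{goodman,ishimaru}. Physical arguments predict this behavior throughout the fully saturated regime of scattering, whether or not the coupling to the medium is weak \cite{dashen}.

Rigorous results concern the paraxial equation and its white noise limit, the It\^o-Schr\"odinger equation \cite{DP}. In the scaling of \cite{BN}, they read
\begin{align}
\partial_zu^\theta&=\frac{i\eta}{\eps}\Delta_xu^\theta+\frac{i}{(\eta\eps\theta)^{1/2}}\,\nu\Big(\frac{\eta z}{\eps\theta},x\Big)u^\theta,\label{eq:parax0}\\
\dd u&=\frac{i\eta}{\eps}\Delta_xu\,\dd z-\frac{R(0)}{2\eta^2}u\,\dd z+\frac i\eta u\,\dd B,\label{eq:IS0}
\end{align}
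for $z>0$ and $x\in\Rm^d$, $d\ge1$. Here $\nu$ is a stationary Gaussian field and $B$ is a Brownian field with lateral covariance $R$. In units of the correlation length of the medium, the wavelength is of order $\theta$ and scattering spreads the wave laterally over a distance $\eps^{-1}$. The optical depth is $\eta^{-2}$. We regard \eqref{eq:IS0} as the case $\theta=0$.

For \eqref{eq:IS0} with $\eta=1$ and $\eps\to0$, Garnier and S{\o}lna \cite{GS} showed that fourth moments obey the Gaussian summation rule. Gaussian limits for phase compensated Fourier modes were found in \cite{BKR,GK}. Bal and Nair proved the conjecture in the physical variables, first for \eqref{eq:IS0} in \cite{BN1} and then for \eqref{eq:parax0} in \cite{BN}, under the assumption
\begin{equation}\label{eq:old}
\eta=(\log|\log\eps|)^{-1},\qquad \theta\le\eps^\gamma\ \text{ for some }\gamma>0.
\end{equation}
Their later work on memory effects \cite{BN3} keeps this choice of $\eta$. Gaussian speckle for mixing potentials, in a joint white noise and scintillation limit with a radiative transfer covariance, is announced in \cite{waves}. In a different setting, Lagrangian states on negatively curved manifolds are known to evolve into Gaussian fields in semiclassical limits \cite{IR,IV}.

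The restriction \eqref{eq:old} comes from expanding the moment equations in the number of scattering events, which costs a factor $e^{C/\eta^2}$. The expansion also uses weak coupling, meaning that diffraction between two scattering events is strong: $\eta^3/\eps\to\infty$. A fixed medium observed at larger and larger distances corresponds instead to $\eta^3/\eps$ constant, and geometrical optics to $\eta^3/\eps\to0$.

\medskip

The aim of this paper is to remove every relation between $\eps$ and $\eta$. We prove the conjecture whenever
\begin{equation}\label{eq:regime}
\eps\to0,\qquad \eta\to0,\qquad \theta|\log\theta|\,\eta^{-3}\to0.
\end{equation}
For \eqref{eq:IS0} the last condition is void and the other two are necessary. Convergence of moments is false in this range (Theorem \ref{thm:sharp}), so a different argument is needed.

We condition on all of the medium except a first layer of bounded optical depth. The observed field is then the terminal value of a martingale; martingales were used for Fourier modes in \cite{GK}. This value is nearly Gaussian if the Green's function of the rest of the medium is delocalized and its energy self-averages. We derive both properties from one decay estimate for the fourth moment equation, uniform in the coupling. That equation and its form as a transport equation are classical \cite{ishimaru}. The estimate combines Nash's method \cite{nash}, a multiplier of Morawetz type \cite{morawetz}, and a logarithmic uncertainty principle in the spirit of \cite{beckner}. When $\eta$ is exponentially small, caustics are first removed by a WKB argument. Finally, we pass from \eqref{eq:IS0} to \eqref{eq:parax0} by coupling the two media, with an error linear in the optical depth.

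\medskip

Section \ref{sec:description} fixes the notation and the hypotheses. Section \ref{sec:main} states the results and Section \ref{sec:proofs} proves them.

\section{Description of the wavefield and random medium}\label{sec:description}

Let $\eps,\eta\in(0,1]$ and $\theta\in[0,\frac12]$, and fix the distance of observation $z>0$. From now on the axial variable is $t$, the distance divided by $\eta^2$. We set
\[
T=\frac z{\eta^2},\qquad \kappa=\frac{2\eta^3}{\eps},\qquad \tau=\frac{\eps\theta}{\eta^3},\qquad V(t,x)=\tau^{-1/2}\nu(t/\tau,x).
\]
Equations \eqref{eq:parax0} and \eqref{eq:IS0} become
\begin{align}
\partial_tu^\theta&=\tfrac{i\kappa}2\Delta u^\theta+iVu^\theta,\label{eq:parax}\\
\dd u&=\tfrac12\big(i\kappa\Delta-R(0)\big)u\,\dd t+iu\,\dd B,\qquad \E B(t,x)B(s,y)=\min(t,s)R(x-y).\label{eq:IS}
\end{align}
We write $\hat f(k)=\int f(x)e^{-ik\cdot x}\dd x$, $e_k(x)=e^{ik\cdot x}$, $\aver k=(1+|k|^2)^{1/2}$ and $[y]=\min(1,|y|)$. Constants $c,C$, and those implied by $\lesssim$ and $\asymp$, may depend on $d$, $z$, the medium and fixed test functions. They never depend on $(\eps,\eta,\theta)$.

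\paragraph{Gaussian random potential}
The field $\nu$ is real, centered, stationary and Gaussian, with continuous covariance $\fC(s,x)=\E\,\nu(s,x)\nu(0,0)$. Let $\hat\fC$ be its Fourier transform in $x$, and let $R(x)=\int_\Rm\fC(s,x)\dd s$. We always assume
\begin{equation}\tag{H}\label{H}
\int_{\Rm^{d+1}}\aver s\aver k^4|\hat\fC(s,k)|\,\dd s\,\dd k<\infty,\qquad 0\ne R\in\sL^1(\Rm^d).
\end{equation}
The hypotheses of \cite{BN} imply \eqref{H}. The measure $\mu(\dd k)=(2\pi)^{-d}\hat R(k)\dd k$ is nonnegative and even, with a bounded density and four moments. Hence $\Xi=\nabla^2R(0)$ is negative definite, $R(0)+\inf R>0$, and $D(y):=R(0)-R(y)\asymp[y]^2$. When $\eta<\eps^{1/5}$ we also use the smoothness assumption
\begin{equation}\tag{S}\label{S}
\aver k^m\hat R(k)\in\sL^\infty(\Rm^d)\quad\text{for all }m\ge0.
\end{equation}

\paragraph{Propagators and plane waves}
Solutions are given by their Duhamel series, which converge in mean square \cite{BN,DP}. We use the following standard properties of the propagator $U(t,s)$ of either equation, and write $U_t=U(t,0)$.

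Call a random field $f$ \emph{$\xi$-stationary} if $e_{-\xi}f$ is stationary in $x$ jointly with the medium, and set $\|f\|_\Omega^2=\E|f(0)|^2$. Since the potential is real, $U(t,s)$ is unitary on $\sL^2(\Rm^d)$ and acts isometrically on $\xi$-stationary fields. For \eqref{eq:IS}, it is only applied to fields determined by the medium before $s$. We denote by $v^\theta_\xi$ and $v_\xi$ the solutions of \eqref{eq:parax} and \eqref{eq:IS} with initial condition $e_\xi$. Solving the second moment equation gives
\begin{equation}\label{eq:second}
\E\,v_\xi(t,x)\overline{v_{\xi'}(t,x')}=e^{i(\xi\cdot x-\xi'\cdot x')-\frac{i\kappa t}2(|\xi|^2-|\xi'|^2)}\exp\Big(-\int_0^tD\big(x-x'-\kappa s(\xi-\xi')\big)\dd s\Big).
\end{equation}
For $w=(y,q)\in\Rm^{2d}$, let $\mT_w\psi(x)=e^{iq\cdot(x-y/2)}\psi(x-y)$. The noise $\dd B(t,x+y+\kappa tq)$ has the law of $\dd B(t,x)$. Thus \eqref{eq:IS} is Galilean invariant:
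\begin{equation}\label{eq:galilei}
\mT_{(y+\kappa tq,q)}^*U_t\mT_{(y,q)}\ \text{ has the law of $U_t$, up to a deterministic phase.}
\end{equation}

\paragraph{Assumptions on the source}
The incident beam is $u_0(\eps^\beta x)$ with $u_0\in\mathcal S(\Rm^d)$ and $\beta\ge1$. We also allow the plane wave $u_0\equiv1$, which we count as a case of $\beta>1$.

\paragraph{Spatially rescaled random vector}
For $r\in\Rm^d$ and $X=(x_1,\dots,x_N)\in\Rm^{Nd}$, and with $u^\theta=u$ when $\theta=0$, let
\[
\phi^\theta(z,r,x)=u^\theta(T,\eps^{-\beta}r+\eta x),\qquad \Phi^\theta(z,r,X)=\big(\phi^\theta(z,r,x_j)\big)_{j=1}^N.
\]

\section{Main results}\label{sec:main}

The limiting covariance is the diffusive one of \cite{BN1,BN}. With
\[
\mathcal Q(y,\xi)=\exp\Big(\frac12\int_0^z(y+2s\xi)^\tps\,\Xi\,(y+2s\xi)\,\dd s\Big),
\]
it is given by
\begin{equation}\label{eq:M11}
M_{1,1}(z,r,x,y)=\begin{cases}|u_0(r)|^2\mathcal Q(y-x,0),&\beta>1,\\[1mm]
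\displaystyle\int_{\Rm^d}e^{i\xi\cdot r}\,\widehat{|u_0|^2}(\xi)\,\mathcal Q(y-x,\xi)\frac{\dd\xi}{(2\pi)^d},&\beta=1.\end{cases}
\end{equation}
Let $\phi(z,r,\cdot)$ be the centered complex Gaussian field with $\E\,\phi(x)\overline{\phi(y)}=M_{1,1}(z,r,x,y)$ and $\E\,\phi(x)\phi(y)=0$.

\begin{theorem}\label{thm:main}
Assume \eqref{H} and \eqref{S}. Along any sequence of parameters satisfying \eqref{eq:regime}, and for all $z>0$, $r$ and $X$,
\[
\Phi^\theta(z,r,X)\Rightarrow\big(\phi(z,r,x_j)\big)_{j=1}^N\quad\text{in distribution.}
\]
Moreover, $\phi^\theta(z,r,\cdot)\Rightarrow\phi(z,r,\cdot)$ in $\sL^2_{\rm loc}(\Rm^d)$. Assumption \eqref{S} is not needed if $\eta\ge\eps^{1/5}$.
\end{theorem}

For small $\eps$, \eqref{eq:old} implies both \eqref{eq:regime} and $\eta\ge\eps^{1/5}$. Theorem \ref{thm:main} therefore contains \cite[Theorem 3.2]{BN}.

\begin{corollary}[Intensity]
Under the hypotheses of Theorem \ref{thm:main}, $|\phi^\theta(z,r,x)|^2$ converges in distribution to an exponential variable with mean $M_{1,1}(z,r,0,0)$.
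\end{corollary}

The choice $\theta=0$, $z=1$, $\eta=t^{-1/2}$ and $\eps=2\eta^3/\kappa$ gives a statement with no small parameter in the equation.

\begin{corollary}[Fixed medium]
Assume \eqref{H} and \eqref{S}, fix $\kappa>0$, and let $u$ solve \eqref{eq:IS} with $u(0,\cdot)\equiv1$. As $t\to\infty$, the field $x\mapsto u(t,x/\sqrt t)$ converges, in the senses of Theorem \ref{thm:main}, to the circular complex Gaussian field with covariance $e^{\frac12(x-y)^\tps\Xi(x-y)}$.
\end{corollary}

The condition $\eta\to0$ is needed, since the mean field is only damped by the factor $e^{-R(0)z/(2\eta^2)}$. The next result shows that $\eps\to0$ is needed as well, and that Theorem \ref{thm:main} cannot be upgraded to convergence of moments.

\begin{theorem}\label{thm:sharp}
Assume \eqref{H} and \eqref{S}, and let $\theta=0$ and $z>0$.
\begin{enumerate}[(i)]
\item Let $\beta=1$ and $0\ne u_0\in C_c^\infty(\Rm^d)$, and fix $\eps$. There is no sequence $\eta\to0$ along which the conclusion of Theorem \ref{thm:main} holds for almost every $r$.
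\item Let $u_0\equiv1$. There is a sequence $(\eps,\eta)\to(0,0)$ along which $\E|\phi^\theta(z,r,x)|^4\to\infty$.
\end{enumerate}
\end{theorem}

The divergence in (ii) is caused by caustics, a mechanism well known in the physical literature \cite{berry}.

\paragraph{Scaling in applications}
The example of a diffusive laser beam in \cite{BN} has $\eps=10^{-2}$ and $\eta=0.1$. For this $\eta$, \eqref{eq:old} would require $\eps=\exp(-e^{10})$. The example has $\kappa=0.2$, so its natural asymptotic description keeps $\kappa$ of order one, as \eqref{eq:regime} allows.

\section{Proofs of the main results}\label{sec:proofs}

Section \ref{sec:compare} reduces Theorem \ref{thm:main} to $\theta=0$. Section \ref{sec:clt} derives that case from Theorem \ref{thm:LV}, which is proved in Sections \ref{sec:nash}--\ref{sec:LV}.

\subsection{From paraxial to It\^o-Schr\"odinger}\label{sec:compare}

\begin{proposition}\label{prop:compare}
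Suppose that $\theta>0$ and that $\theta T$ is small enough. Then $\|\nabla v_\xi^\theta(t)\|_\Omega+\|\nabla v_\xi(t)\|_\Omega\lesssim|\xi|+\eta^{-1}$ for $t\le T$. Moreover, $V$ and $B$ can be coupled so that
\[
\|v^\theta_\xi(T)-v_\xi(T)\|_\Omega^2\lesssim\theta|\log\theta|\,\eta^{-3}\qquad\text{for }|\xi|\le\eta^{-1}.
\]
\end{proposition}

\begin{proof}
We may truncate the spectrum of the medium to a ball in $k$, since the bounds are uniform in its radius and the Duhamel series pass to the limit.

Let $v$ be either solution. Its derivative with respect to the potential in a direction $f(s,x)$ is $i\int_0^tU(t,s)f(s)v(s)\dd s$. By Gaussian integration by parts \cite{nualart}, the expectation of a Gaussian variable times a functional of $v$ is the mean derivative of the functional in the direction of the covariance of that variable with the potential. After a Fourier decomposition of the covariance, this produces the fields
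\[
e_kU(t,s)e_{-k}v(s)=v(t)+E_{k,s,t},\qquad E_{k,s,t}=\frac{i\kappa}2\,e_k\int_s^tU(t,s')\,(\Delta e_{-k}-e_{-k}\Delta)\,v(s')\,\dd s'.
\]
The formula for $E_{k,s,t}$ holds because $e_{-k}$ commutes with the potential. With $N=1+\sup_{s\le T}\|\nabla v(s)\|_\Omega$, the isometry property gives
\begin{equation}\label{eq:Ekst}
\|E_{k,s,t}\|_\Omega\lesssim\min\big(1,\ \kappa(t-s)\aver k^2N\big).
\end{equation}

\emph{Gradient bound.} For $v_\xi$ it follows from \eqref{eq:second}. For $v=v_\xi^\theta$, we have $\frac{\dd}{\dd t}\|\nabla v\|_\Omega^2=2\E[\nabla V\cdot\operatorname{Im}(\bar v\nabla v)]$, and we integrate by parts in $\nabla V$. Among the terms without $E_{k,s,t}$, those containing $\bar v\nabla v$ cancel, and the others are bounded by $C\int|k|^2|\hat\fC|\,\dd s\,\dd k$. In the remaining terms, stationarity lets us move the gradient from $E_{k,s,t}$ to $v$. As $\kappa\tau=2\theta$, these terms are $O(\theta N^2)$ by \eqref{eq:Ekst} and \eqref{H}. Hence $N^2\lesssim|\xi|^2+T+\theta TN^2$, which gives the bound.

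\emph{Coupling.} Let $\Lambda(k)=\int\aver s|\hat\fC(s,k)|\dd s$. The spectral density $\int\hat\fC(s,k)e^{-i\lambda s}\dd s$ of $\nu$ is nonnegative, $\Lambda(k)$-Lipschitz in $\lambda$, and equal to $\hat R(k)$ at $\lambda=0$. So it dominates $(\hat R(k)-\Lambda(k)|\lambda|)_+$, as does the white spectrum $\hat R(k)$. We give the two media a common component with this triangular spectrum, and independent remainders. The cross-covariance of $V$ and $\dot B$ is then $\tau^{-1}\mathfrak K(t/\tau,x)$, where
\[
\hat{\mathfrak K}(s,k)=\Lambda(k)\frac{1-\cos(s\hat R(k)/\Lambda(k))}{\pi s^2}\lesssim\frac{\Lambda(k)}{\aver s^2},\qquad \int_\Rm\hat{\mathfrak K}(s,k)\,\dd s=\hat R(k).
\]
Let $J(t)=\E\,\overline{v_\xi^\theta}v_\xi(t,0)$ and $\vartheta=\theta/\eta$. The Laplacians cancel in $J'$. Integrating by parts in $V$ and in $\dd B$ gives
\[
J'(t)=-\Big(\frac{R(0)}2+\int_0^{t/\tau}(\fC-2\mathfrak K)(s,0)\,\dd s\Big)J(t)+\mathcal E(t),
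\]
where, by \eqref{eq:Ekst} and the gradient bound,
\[
|\mathcal E(t)|\lesssim\int\aver k^2\big(|\hat\fC|+\hat{\mathfrak K}\big)(s,k)\min(1,\vartheta|s|)\,\dd s\,\dd k\lesssim\vartheta|\log\vartheta|.
\]
Both $\fC(\cdot,0)$ and $\mathfrak K(\cdot,0)$ are even with integral $R(0)$, so the coefficient of $J$ is $O((1+t/\tau)^{-1})$. Since $|J|\le1$ and $\tau\lesssim T\vartheta$, we obtain
\[
|1-J(T)|\lesssim\tau\log(1+T/\tau)+T\vartheta|\log\vartheta|\lesssim\theta|\log\theta|\,\eta^{-3}.
\]
The squared distance between the two fields is $2-2\operatorname{Re}J(T)$.
\end{proof}

Write the incident beam as a superposition of the plane waves $e_{\eps^\beta\xi}$. Proposition \ref{prop:compare} and dominated convergence show that, under \eqref{eq:regime}, the rescaled fields of the two models differ by $o(1)$ in mean square, uniformly in $x$. They also show that $\E|\phi^\theta|^2+\E|\nabla_x\phi^\theta|^2\lesssim1$. The laws are thus tight on $\sL^2_{\rm loc}$ and the fields are equicontinuous in mean square, so the limit is identified by its finite dimensional distributions. It remains to find these for $\theta=0$. \emph{From now on we only consider \eqref{eq:IS}.}

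\subsection{From It\^o-Schr\"odinger to complex Gaussian}\label{sec:clt}

Fix functions $g,b,\chi$ with $\hat g,\hat b,\chi\in C_c^\infty(\Rm^d)$. Define
\[
\mW\psi(x,p)=\int_{\Rm^d}\overline{g(a)}e^{-ip\cdot a}\psi(x+\eta a)\,\dd a,\qquad I(x,p;w)=|\mW U_T\mT_w\chi(x,p)|^2.
\]
Thus $I$ is the intensity of a narrow beam launched at $w$, seen through a window of the size of a speckle grain. Note that $\|\mW\psi\|_{\sL^2(\dd x\dd p)}=(2\pi)^{d/2}\|g\|_2\|\psi\|_2$. The corresponding intensity for a broad incoherent source is
\[
S(x,p)=\int_{\Rm^d}|b(\eps y)|^2I(x,p;(y,0))\,\dd y.
\]

\begin{theorem}\label{thm:LV}
Let $\eps,\eta\to0$ and $T\asymp\eta^{-2}$. Assume \eqref{H}, and either \eqref{S} or $\eta\ge\eps^{1/5}$. Then, for every ball $\mathsf B\subset\Rm^{2d}$,
\begin{align}
&\E\int_{\Rm^{2d}}\min(I,I^2)(x,p;0)\,\dd x\,\dd p\to0,\label{eq:L}\\
&\E\int_{\mathsf B}|S-\E S|(r'/\eps,p)\,\dd r'\,\dd p\to0.\label{eq:V}
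\end{align}
\end{theorem}

We postpone the proof and first complete that of Theorem \ref{thm:main}. We need three facts about a layer of bounded depth. Let $v=v_0$.

\begin{lemma}\label{lem:layer}
Let $A\ge1$. The following hold uniformly in $\kappa>0$.
\begin{enumerate}[(a)]
\item For $t\le A$, $a\in\Rm^d$, $f\in\sL^1\cap\sL^2$ and $\tilde v\in\{v,\bar v\}$, the variance of $\int f(y)v(t,y+a)\tilde v(t,y)\dd y$ is at most $C_A\|f\|_2^2$.
\item The covariance and the pseudo-covariance of $v(A,\cdot)$ are $\int e_k\fm(k)\dd k$ and $\int e_k\fm'(k)\dd k$, where $\fm\in C_0(\Rm^d)$ is even and independent of $\kappa$, and $\|\fm'\|_1\to0$ as $A\to\infty$.
\item If $f$ stays bounded in $H^d(\Rm^d)$ and $\|f\|_4\to0$, then $\int_0^A\|e^{i\kappa t\Delta/2}f\|_4^2\,\dd t\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The product $F=v(t,y)\tilde v(t,y')$ solves $\dd F=\mathcal AF\dd t+iF(\dd B(y)\pm\dd B(y'))$, with $\mathcal A=\frac{i\kappa}2(\Delta_y\pm\Delta_{y'})-R(0)\mp R(y-y')$. The semigroup $e^{t\mathcal A}$ commutes with joint translations and contracts the total variation norm of the Fourier transform. Hence the $j$th kernel in the Wiener chaos expansion of $F(y+a,y)$ is $e^{i(k_1+\dots+k_j)\cdot y}$ times a factor independent of $y$ and bounded by $2^j$. The spectral measure of the centered field is therefore at most $\sum_{j\ge1}(4t)^j\mu^{*j}/j!$, which has a bounded density.

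(b) By \eqref{eq:second}, $\fm\,\dd k=e^{-AR(0)}\sum_{j\ge1}A^j\mu^{*j}/j!$, so that $\int|k|^2\fm\lesssim A$. The pseudo-covariance $F(t,y)=\E v(t,y)v(t,0)-e^{-R(0)t}$ solves
\[
\partial_tF=(i\kappa\Delta-R(0)-R)F-e^{-R(0)t}R,\qquad F(0)=0.
\]
As $R(0)+\inf R>0$, we get $\|\fm'\|_2\lesssim e^{-cA}$. Also $|\fm'|\le\fm$ by the Cauchy-Schwarz inequality. Splitting at $|k|=A$ gives $\|\fm'\|_1\lesssim A^{d/2}e^{-cA}+A^{-1}$.

(c) Up to a uniformly small error, we may apply a fixed smooth frequency cutoff to $f$. For $\kappa\le\kappa_0$ the truncated propagator has a kernel bounded in $\sL^1$, and the claim follows. For $\kappa\ge\kappa_0$ we use the Strichartz estimate $\|e^{it\Delta}f\|_{\sL^{2+4/d}(\Rm^{1+d})}\lesssim\|f\|_2$ \cite{strichartz}. Interpolating it with the uniform $\sL^2$ and $\sL^\infty$ bounds shows that the integral is $O(\kappa_0^{-c})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
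\emph{Step 1: smoothing.} Let $Z(\xi,x)=v_{\eps\xi}(T,\eta x)$. By \eqref{eq:second}, $\E|Z|^2=1$ and, locally uniformly as $\eta\to0$,
\begin{equation}\label{eq:Zcov}
\E\,Z(\xi,x)\overline{Z(\xi',y)}\to\mathcal Q(y-x,\xi-\xi').
\end{equation}
By stationarity, $\phi^\theta(z,r,\cdot)$ has the law of $(2\pi)^{-d}\int e^{i\xi\cdot r}\hat u_0(\xi)Z(\eps^{\beta-1}\xi,\cdot)\dd\xi$. Its covariance thus converges to \eqref{eq:M11}. Since $\mathcal Q$ is continuous, each complex linear combination of the values of this field can be approximated in mean square, to any asymptotic accuracy, by a variable
\[
Y_0=\int\overline{g(x)}\,\hat b(\xi)Z(\xi,x)\frac{\dd x\,\dd\xi}{(2\pi)^d}=\mW U_T[b(\eps\cdot)](0,0),\qquad\hat g,\hat b\in C_c^\infty.
\]
By the Cram\'er-Wold device, it suffices to prove that $Y_0$ converges to a circular Gaussian variable with variance $\sigma^2:=\lim\E|Y_0|^2$.

Fix $\gamma\in(0,1)$. Let $(r',p)$ be uniform on the ball of radius $\gamma$ about the origin and independent of the medium. Set $Y=\mW U_T[b(\eps\cdot)](r'/\eps,p)$. Given $(r',p)$, the law of $Y$ is that of the integral defining $Y_0$ with the extra factor $e^{i(\xi\cdot r'-p\cdot x)}$. This integral is within $C\gamma$ of $Y_0$ in $\sL^2(\Omega)$, so we may study $Y$.

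\emph{Step 2: the first layer.} Choose $A$ so that $\E v(A)=e^{-AR(0)/2}\le\gamma$ and $\|\fm'\|_1\le\gamma$. Choose a probability density $\chi\in C_c^\infty$ with $\int|1-\hat\chi|^2\fm\le\gamma^2$. Let
\[
H_\chi(y)=\mW U(T,A)[\chi(\cdot-y)](r'/\eps,p),\qquad f=b(\eps\cdot)H_\chi,\qquad Y'=\int f(y)\big(v-\E v\big)(A,y)\,\dd y.
\]
The function $f$ is measurable for the $\sigma$-field $\mathcal G$ generated by $(r',p)$ and the increments of $B$ after $A$. By \eqref{eq:second}, $\|v_{\eps\xi}(A)-e_{\eps\xi}v(A)\|_\Omega\to0$ for each $\xi$. Hence
\[
\limsup\big\|v_{\eps\xi}(A)-\chi*\big(e_{\eps\xi}(v-\E v)(A)\big)\big\|_\Omega\le2\gamma.
\]
We apply the isometry $U(T,A)$, then $\mW$, and integrate against $\hat b(\xi)$. This gives, uniformly in $(r',p)$,
\begin{equation}\label{eq:YY}
\E\big[|Y-Y'|^2\,\big|\,r',p\big]\le C\gamma^2+o(1),\qquad\E\big[|Y'|^2\,\big|\,r',p\big]=\sigma^2+O(\gamma)+o(1).
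\end{equation}
The same isometry gives
\begin{equation}\label{eq:fhat}
\E|\hat H_\chi(k)|^2\le C|\hat\chi(k)|^2,\qquad\E|\hat f(k)|^2\le C.
\end{equation}
The constants in \eqref{eq:YY} and \eqref{eq:fhat} do not depend on $\gamma$, $A$ or $\chi$.

Since $U(T,A)$ has the law of $U_{T-A}$, Theorem \ref{thm:LV} applies to $|H_\chi|^2$. Translation invariance and \eqref{eq:L} give $\E\int\min(|f|^2,|f|^4)\to0$. By \eqref{eq:fhat}, $\|f\|_{H^d}$ and hence $\|f\|_\infty$ are bounded in probability. Thus $\|f\|_4\to0$ in probability.

Next, $\E[|Y'|^2|\mathcal G]=\int|\hat f|^2\fm$. The function $\fm$ is a uniform limit of functions $|\hat\chi_1|^2$ with $\chi_1\in C_c^\infty$, and
\[
\|\chi_1*f-b(\eps\cdot)H_{\chi_1*\chi}\|_2\lesssim\eps\|H_\chi\|_2.
\]
So \eqref{eq:V}, applied to the source $\chi_1*\chi$, yields the first of the following two statements. The second follows from \eqref{eq:fhat}.
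\begin{equation}\label{eq:condvar}
\E\big|\E[|Y'|^2|\mathcal G]-\E[|Y'|^2|r',p]\big|\to0,\qquad
\E\big|\E[Y'^2|\mathcal G]\big|\le\E\int|\hat f(k)\hat f(-k)\fm'(k)|\dd k\le C\gamma.
\end{equation}

\emph{Step 3: the martingale.} For $t\le A$, let $f_t=e^{(A-t)(i\kappa\Delta-R(0))/2}f$ and $M_t=\int f_t(y)v(t,y)\dd y$. Given $\mathcal G$, this is a continuous martingale with $\dd M=i\int f_tv\,\dd B\,\dd y$ and $M_A-M_0=Y'$. Its bracket is
\[
\aver{M,\bar M}_A=\int_0^A\!\!\int R(a)\int f_t(y+a)\overline{f_t(y)}\,v(t,y+a)\overline{v(t,y)}\,\dd y\,\dd a\,\dd t,
\]
and $\aver{M,M}_A$ is the same expression without conjugates. By Lemma \ref{lem:layer}(a), their conditional standard deviations are at most $C_A\|R\|_1\int_0^A\|f_t\|_4^2\dd t$. This tends to zero in probability by Lemma \ref{lem:layer}(c). Their conditional means are $\E[|Y'|^2|\mathcal G]$ and $\E[Y'^2|\mathcal G]$.

Now let $(\eps,\eta)\to0$ and then $\gamma\to0$. By \eqref{eq:YY} and \eqref{eq:condvar}, for each $\lambda\in\mathbb C$ the bracket of $\operatorname{Re}(\bar\lambda M)$ at time $A$ tends to $|\lambda|^2\sigma^2/2$ in probability. A real continuous martingale is a Brownian motion evaluated at its bracket. Hence $\operatorname{Re}(\bar\lambda Y')$ converges to a centered normal variable with this variance. Step 1 and \eqref{eq:YY} transfer the conclusion to $Y_0$.
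\end{proof}

\subsection{A decay estimate for the fourth moment equation}\label{sec:nash}

For a trace class operator $\varrho$, let $\check\varrho(w)=\Tr(\varrho\mT_w)$ and $\varrho_t=U_t\varrho U_t^*$. We have
\begin{equation}\label{eq:comm}
i\big(\mT_{(y,q)}e_k-e_k\mT_{(y,q)}\big)=2\sin(k\cdot y/2)\,\mT_{(y,q+k)}.
\end{equation}
Writing $B(t,x)=\int e_k(x)\tilde B(t,\dd k)$, It\^o's formula therefore gives
\[
\dd\check\varrho_t=-\big(\kappa q\cdot\nabla_y+D(y)\big)\check\varrho_t\,\dd t+2\int\sin(k\cdot y/2)\,\check\varrho_t(y,q+k)\,\dd\tilde B(t,\dd k).
\]
It follows that
\begin{equation}\label{eq:fourth}
\E|\check\varrho_t|^2=P_t|\check\varrho|^2,\qquad|\E\check\varrho_t|^2=P_t^0|\check\varrho|^2,
\end{equation}
where $P_t$ is the semigroup of
\begin{equation}\label{eq:kinetic}
\partial_tf+\kappa q\cdot\nabla_yf+2D(y)f=\mathcal Jf,\qquad\mathcal Jf(y,q)=2\int(1-\cos k\cdot y)f(y,q+k)\,\mu(\dd k),
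\end{equation}
and $P^0_t$ is the semigroup obtained by dropping $\mathcal J$. Equation \eqref{eq:kinetic} describes a jump process with bounded rates that preserves Lebesgue measure. So $P_t$ contracts every $\sL^p$ norm, and $|P_tf|^2\le P_t|f|^2$. Its adjoint $P_t^*$ is its conjugate by $q\mapsto-q$ and obeys the same estimates.

The natural scales of \eqref{eq:kinetic} are
\[
h=\min(1,\kappa^{1/3}),\qquad\omega=\kappa/h^2,\qquad|w|^2=|y|^2+\omega^2|q|^2,\qquad\aver w_h=(h^2+|w|^2)^{1/2}.
\]
When $\kappa<1$ we have $\omega=h$, and $h^{-2}$ is the distance over which neighboring rays separate. All integrals are with respect to $\dd w=\dd y\,\dd q$. We set $\|f\|_*=\|f\|_1+\|f\|_\infty$. We set $\|f\|_\sharp=\int\aver w_h^{-d}|f|\,\dd w$ if $\kappa<1$, and $\|f\|_\sharp=0$ if $\kappa\ge1$.

\begin{proposition}\label{prop:nash}
For all $\kappa>0$ and $s=h^2t\ge2$,
\begin{equation}\label{eq:nashA}
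\|P_tf\|_2\lesssim(h^2/\omega)^{d/2}s^{-d/3}\|f\|_*+e^{-cs}\|f\|_2.
\end{equation}
If \eqref{S} holds, then also
\begin{equation}\label{eq:nashB}
\|P_tf\|_2\lesssim h^{d/2}\big(s^{-d/3}\|f\|_*+e^{-cs}\|f\|_\sharp\big).
\end{equation}
\end{proposition}

\begin{proof}
Write $f_s=P_{s/h^2}f$. In the variables $s$ and $(y,p)$ with $p=\omega q$, the adjoint generator is
\[
\mathcal L\psi=p\cdot\nabla_y\psi+h^{-2}\int(1-\cos k\cdot y)\big(\psi(y,p+\omega k)+\psi(y,p-\omega k)-2\psi(y,p)\big)\mu(\dd k).
\]

\emph{Step 1: symmetry and dissipation.} The function $\Gamma(y,y')=(2\pi)^{-d/2}\int f(y,q)e^{iq\cdot y'}\dd q$ evolves by
\[
\partial_t\Gamma=i\kappa\nabla_y\cdot\nabla_{y'}\Gamma-\mathsf V\Gamma,\qquad\mathsf V(y,y')=2\int(1-\cos k\cdot y)(1-\cos k\cdot y')\,\mu(\dd k).
\]
This equation is symmetric in $y$ and $y'$. Hence $P_t$ commutes with the unitary operator
\[
\mF f(y',q')=(2\pi)^{-d}\int f(y,q)e^{i(q\cdot y'-q'\cdot y)}\dd y\,\dd q.
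\]
The two marginals of $|\Gamma|^2$ are the position marginals of $|f|^2$ and $|\mF f|^2$.

The set $\{k:1-\cos k\cdot y\le\gamma[y]^2\}$ meets any fixed ball in Lebesgue measure $O(\gamma^{1/2})$, uniformly in $y\ne0$. For $\gamma$ small, it therefore carries less than a quarter of the mass of $\mu$. Thus $\mathsf V\ge c[y]^2[y']^2$, and
\begin{equation}\label{eq:energy}
\int_0^\delta\!\!\int[y]^2[y']^2|\Gamma_s|^2\,\dd y\,\dd y'\,\dd s\lesssim h^2\big(\|f_0\|_2^2-\|f_\delta\|_2^2\big).
\end{equation}

\emph{Step 2: a Morawetz estimate.} Let $\Theta=(|w|/|y|)^{1/2}$ and $\Upsilon=(y\cdot p)|y|^{-1/2}|w|^{-3/2}$. Direct computation gives
\[
|\Upsilon|\le1,\qquad p\cdot\nabla_y\Upsilon\ge\tfrac12\Theta-2,\qquad|\nabla_p^2\Upsilon|\lesssim|y|^{-2}.
\]
The jump part of $\mathcal L\Upsilon$ is bounded. For $\kappa\ge1$ this holds because $h=1$. For $\kappa<1$ it holds because the integrand is $O(h^2|k|^4)$. Since $\Upsilon$ is absolutely continuous along free flights, Dynkin's formula gives $\int_0^1P^*_{s/h^2}\Theta\,\dd s\le C$ for $w\ne0$. Applying $|P_tf|^2\le P_t|f|^2$ to $f$ and to $\mF f$, we obtain
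\begin{equation}\label{eq:morawetz}
\int_0^1\!\!\int\Theta\,\big(|f_s|^2+|\mF f_s|^2\big)\,\dd w\,\dd s\lesssim\|f_0\|_2^2.
\end{equation}
Define
\[
L(f)=\|f\|_2^{-2}\int\log\frac1{[w]}\,\big(|f|^2+|\mF f|^2\big)\,\dd w.
\]
Let $\delta\le1$, and suppose that $\fd:=1-\|f_\delta\|_2^2/\|f_0\|_2^2\le\frac12$. By Chebyshev's inequality, there is $s\in[0,\delta]$ at which the inner integrals in \eqref{eq:energy} and \eqref{eq:morawetz} are at most $Ch^2\fd\delta^{-1}\|f_s\|_2^2$ and $C\delta^{-1}\|f_s\|_2^2$. Since $[w]\le\Theta^2[y]$, Jensen's inequality gives $-L(f_s)\le\frac12\log(Ch^2\fd/\delta)+4\log(C/\delta)$. In other words,
\begin{equation}\label{eq:dyn}
e^{-L(f_s)}\lesssim h\,\fd^{1/2}\delta^{-9/2}\quad\text{for some }s\in[0,\delta].
\end{equation}
The same holds on any later interval of length $\delta$.

\emph{Step 3: an uncertainty principle.} We now bound $L(f)$ from above for an arbitrary $f$. Let $\alpha(\lambda)$ and $\tilde\alpha(\lambda)$ be the fractions of the masses of $|f|^2$ and $|\mF f|^2$ in $\{|w|<\lambda\}$, so that $L(f)=\int_0^1(\alpha+\tilde\alpha)\frac{\dd\lambda}\lambda$. This ball has volume $C\lambda^{2d}\omega^{-d}$. With $N_*(f)=(h^2/\omega)^{d/2}\|f\|_*$, we have
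\begin{equation}\label{eq:low}
\alpha+\tilde\alpha\lesssim(\lambda/h)^{2d}N_*(f)^2/\|f\|_2^2,\qquad\text{and}\qquad\alpha+\tilde\alpha\le\tfrac32\ \text{ for }\lambda\le ch.
\end{equation}
The first bound uses $\|\mF f\|_\infty\le\|f\|_1$. For the second, recall that two orthogonal projections satisfy $\|E_1+E_2\|\le1+\|E_1E_2\|$. Here $E_1E_2$ has Hilbert-Schmidt norm $C(\lambda^2/\omega)^d$, and $h^2\le\omega$.

For $\kappa<1$ and $1\le K\le h^{-1}$, we claim that
\begin{equation}\label{eq:mid}
\int_{Kh}^1(\alpha+\tilde\alpha)\frac{\dd\lambda}\lambda\le\log\frac1{Kh}+C+CK^{2d}\frac{N_\circ(f)^2}{\|f\|_2^2},\qquad
N_\circ(f)^2:=h^d\int_h^1\Big(\lambda^{-d}\int_{|w|<2\lambda}|f|\Big)^2\frac{\dd\lambda}\lambda.
\end{equation}
Rescale a fixed smooth radial probability density to obtain a density $\varphi_\lambda$ supported in $|w|\le\lambda/K$ and bounded by $Ch^d(K/\lambda)^{2d}$. Convolution with $\varphi_\lambda$ multiplies $\mF f$ by $\hat\varphi(\lambda|w|/(Kh))$, where $\hat\varphi$ is a fixed real Schwartz function with $\hat\varphi(0)=1$. Substitute $\lambda\to Kh/\lambda$ in $\tilde\alpha$, and use $\int_0^\infty|1_{a<1}-\hat\varphi(a)|\frac{\dd a}a<\infty$. This gives
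\[
\int_{Kh}^1\tilde\alpha\,\frac{\dd\lambda}\lambda\le C+\|f\|_2^{-2}\int_{Kh}^1\iint\varphi_\lambda(w-w')|f(w)||f(w')|\,\dd w\,\dd w'\,\frac{\dd\lambda}\lambda.
\]
The pairs with $|w|,|w'|\ge\lambda$ contribute at most $(1-\alpha(\lambda))\|f\|_2^2$ to the double integral, by Young's inequality. All other pairs have $|w|,|w'|<2\lambda$, and for them we use the bound on $\varphi_\lambda$. This proves \eqref{eq:mid}.

We also have
\begin{equation}\label{eq:hardy}
N_\circ(f)\lesssim\|f\|_2,\qquad N_\circ(f)\lesssim h^{d/2}\|f\|_\sharp.
\end{equation}
The first bound follows by integrating $(\int_{|w|<2\lambda}|f|)^2\lesssim\lambda^{2d-1}h^{-d}\int_{|w|<2\lambda}|w||f|^2$ in $\lambda$. The second is Minkowski's inequality.

\emph{Step 4: proof of \eqref{eq:nashA}.} Let $Y_s=\|f_s\|_2^2/N_*(f)^2$, and recall that $N_*(f_s)\le N_*(f)$. We use \eqref{eq:low} for $\lambda\le h$. If $h<1$, we use \eqref{eq:mid} with $K=1$ and \eqref{eq:hardy} for $\lambda\ge h$. This gives
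\[
L(f_s)\le\log\frac1h+C+\frac3{4d}\log\frac1{\min(1,Y_s)}.
\]
Comparing with \eqref{eq:dyn} for $\delta=1$ yields $Y_{j+1}\le Y_j\big(1-c\min(1,Y_j)^{3/(2d)}\big)$, an inequality that is trivial if $\fd>\frac12$. So $Y_j$ decays geometrically while it exceeds one, and at least like $j^{-2d/3}$ afterwards. Hence $Y_s\lesssim s^{-2d/3}+e^{-cs}Y_0$, which is \eqref{eq:nashA}.

\emph{Step 5: proof of \eqref{eq:nashB}.} For $\kappa\ge1$ it follows from \eqref{eq:nashA}, since $\|f\|_2\le\|f\|_*$. Let $\kappa<1$. For a fixed exponent $j$, Peetre's inequality shows that the second difference of $\aver w_h^j$ with step $hk$ in $p$ is $O(h^2\aver k^{2+|j-2|}\aver w_h^{j-2})$. Since $1-\cos k\cdot y\le|k|^2|w|^2$, \eqref{S} gives $|\mathcal L\aver w_h^j|\lesssim\aver w_h^j$. Therefore
\begin{equation}\label{eq:lyap}
P_t\aver w_h^j+P_t^*\aver w_h^j\lesssim\aver w_h^j,\qquad\|P_tf\|_\sharp\lesssim\|f\|_\sharp,\qquad t\le h^{-2}.
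\end{equation}
Let $N=h^{d/2}(\|f\|_*+\|f\|_\sharp)$, so that $N_*(f_s)+N_\circ(f_s)\lesssim N$ for $s\le1$. Suppose that $\|f_{s_0}\|_2=K^dN$ with $K\ge1$. Then $K\le h^{-1/2}$. If the squared norm has not halved by time $s_0+\delta\le1$, then \eqref{eq:low} and \eqref{eq:mid} give $L(f_s)\le\log\frac1{Kh}+C$ on $[s_0,s_0+\delta]$, and \eqref{eq:dyn} gives $\delta\lesssim K^{-2/9}$.

Each halving divides $K$ by $2^{1/(2d)}$. The halvings with $K\ge K_0$ thus take a total time $O(K_0^{-2/9})$, which is less than one for a large constant $K_0$. We conclude that $\|f_1\|_2\lesssim N$. Step 4 applied to $f_1$ gives \eqref{eq:nashB}.
\end{proof}

\subsection{Control of the caustics}\label{sec:caustics}

For the functions to which we will apply \eqref{eq:nashB}, the norm $\|\cdot\|_\sharp$ may be as large as $\log(1/\eta)$. This is harmless unless $\eta$ is exponentially small. In that case we remove the responsible scales by an $\sL^1$ estimate. We assume \eqref{S} in this subsection.

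Let $\Psi_t=(\Psi_t^x,\Psi_t^p)$ be the symplectic flow of the ray equations
\[
\dd x=(\kappa/\eta)\,p\,\dd t,\qquad\dd p=\eta\nabla\dd B(t,x),
\]
and let $\Psi=\Psi_T$. In the variable $z$, these read $\dd x=2\eps^{-1}p\,\dd z$ and $\dd p=\nabla\dd B$, which do not involve $\eta$. The flow is smooth \cite{kunita}. We apply the Burkholder and Gr\"onwall inequalities to its variational equations, and then Sobolev embedding. For each fixed ball $\mathsf B$ and integers $m,j$, this gives
\begin{equation}\label{eq:flow}
\sup_{t\le T}\E\|\Psi_t\|_{C^m(\mathsf B)}^j\le e^{C/\eps}.
\end{equation}
We need the following form of Egorov's theorem; see \cite{zworski} for the deterministic case.

\begin{lemma}\label{lem:egorov}
There is $m=m(d)$ with the following property. For each deterministic $\psi\in H^1$, there is a random variable $N$ with $\E N\le e^{C/\eps}$ such that, for all $a\in C_c^\infty(\mathsf B)$,
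\[
\big\|(a\circ\Psi^{-1})(x,-i\eta\nabla)U_T\psi-U_T[a(\cdot,0)\psi]\big\|_2\le\eta N\|a\|_{C^m}\|\psi\|_{H^1}.
\]
\end{lemma}

\begin{proof}
For $a(x,p)=\int\tilde a(\xi,q)e^{i(q\cdot x-\xi\cdot p)}\dd\xi\,\dd q$, let $\Op(a)=\int\tilde a(\xi,q)\mT_{(\eta\xi,q)}\dd\xi\,\dd q$. Its operator norm is at most $\|\tilde a\|_1\lesssim\|a\|_{H^{d+1}}$.

Let $a$ be deterministic. Then $a_t=a\circ\Psi_t^{-1}$ solves the stochastic Liouville equation. In the Stratonovich differential of $U_t^*\Op(a_t)U_t\psi$, the free evolution cancels exactly. By \eqref{eq:comm}, the mode $e_k$ of the noise shifts $\tilde a_t$ by $k$ in $q$ and multiplies it by
\[
\iota_k(\xi)=2\sin(\eta k\cdot\xi/2)-\eta k\cdot\xi=O(\eta^3|k|^3|\xi|^3).
\]
The It\^o correction multiplies $\tilde a_t$ by $-\frac12\int\iota_k^2\,\mu(\dd k)$. Hence
\[
\E\big\|(U_T^*\Op(a_T)U_T-\Op(a))\psi\big\|_2^2\lesssim(T\eta^6+T^2\eta^{12})\sup_{t\le T}\E\|a_t\|_{H^{d+7}}^2\|\psi\|_2^2.
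\]
The flow preserves volume, and the derivatives of its inverse are polynomials in its own derivatives. By \eqref{eq:flow}, the supremum is thus at most $e^{C/\eps}\|a\|_{C^{d+7}}^2$. The Fourier representation also gives
\[
\|\Op(a)-a(x,-i\eta\nabla)\|\lesssim\eta\|a\|_{H^{d+3}},\qquad\|a(x,-i\eta\nabla)\psi-a(\cdot,0)\psi\|_2\lesssim\eta\|a\|_{H^{d+2}}\|\nabla\psi\|_2.
\]
This proves the estimate in expectation for each deterministic $a$. To make it uniform in $a$, write $a$ as a fixed cutoff times its Fourier series on a cube containing $\mathsf B$, and sum the estimates over the modes.
\end{proof}

Let $\zeta_0\in C_c^\infty(\Rm^d)$ be even, with values in $[0,1]$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Set
\[
\ell=e^{-\eps^{-4}},\qquad\zeta(\xi)=\zeta_0(\eta\xi/\ell)\big(1-\zeta_0(\ell\xi)\big),\qquad\Pi_1=\zeta(-i\nabla_x),\qquad\Pi_2=\zeta(-i\eta^{-1}\nabla_q).
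\]
These operators act on $I(x,p;(y,q))$ by convolution with kernels bounded in $\sL^1$.

\begin{lemma}\label{lem:caustic}
If $\eps\to0$ and $\eta\le e^{-\eps^{-5}}$, then $\E\int(|\Pi_1I|+|\Pi_2I|)(x,p;0)\,\dd x\,\dd p\to0$.
\end{lemma}

\begin{proof}
Let $M=e^{\eps^{-2}}$ and $\delta=e^{-\eps^{-3}}$. Each term of the list $M^{-1},\delta,\ell,\eta$ is eventually smaller than any fixed power of the preceding one. We begin with $\Pi_1$. Its integral is bounded deterministically, so it suffices to prove convergence in probability. By \eqref{eq:flow}, we may assume that $\Psi$ and its derivatives up to any fixed order are bounded by $M$ on a large ball.

\emph{Step 1: most rays avoid caustics.} We claim that, uniformly in $y$,
\begin{equation}\label{eq:good}
\mathbb P\big(\|(\partial_y\Psi^x(y,0))^{-1}\|\le M^2\big)\to1.
\end{equation}
Use the time $s=h^2t$ and the momentum $hp/\eta$. The Jacobian matrix of the flow along a ray then solves
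\begin{equation}\label{eq:jacobian}
\dd\mathsf J=\begin{pmatrix}0&\mathrm{Id}\,\dd s\\ \dd\mathsf H&0\end{pmatrix}\mathsf J,\qquad0\le s\le h^2T\asymp\eps^{-2/3}.
\end{equation}
By L\'evy's characterization, $\mathsf H$ is a Brownian motion in the symmetric matrices with covariance $\int k^{\otimes4}\mu(\dd k)$. This covariance is nondegenerate because $\mu$ has a density.

H\"ormander's theorem \cite{hormander} states that a diffusion has a density at positive times if its noise fields, together with their iterated brackets with one another and with the drift, span every tangent space. Here the noise gives all symmetric lower left blocks. Two brackets with the drift give all symmetric upper right blocks, and the brackets of these two families give the rest of $\mathfrak{sp}(2d)$.

Write the final Jacobian as $\mathsf J''\mathsf J'$, where $\mathsf J''$ is the increment over the last unit of time. Then $\mathsf J''$ is independent of $\mathsf J'$ and has a fixed law with a density on $\mathrm{Sp}(2d)$. Write the first $d$ columns of $\mathsf J'$ as $\mathsf Q\mathsf G$, where $\mathsf Q$ is an orthonormal frame of a Lagrangian plane. With probability tending to one, $\|\mathsf G^{-1}\|\le\|\mathsf J'^{-1}\|=\|\mathsf J'\|\le M$. For each $\mathsf Q$, the upper block of $\mathsf J''\mathsf Q$ is singular only on a proper algebraic subset of $\mathrm{Sp}(2d)$. By compactness of the set of frames, the probability that its least singular value is at most $M^{-1}$ tends to zero uniformly in $\mathsf Q$. This proves \eqref{eq:good}.

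\emph{Step 2: WKB form.} Cover $\operatorname{supp}\chi$ by $O(\delta^{-d})$ cubes of side $\delta$ from a grid, with centers $y_j$. Let $\chi_j$ be $\chi$ times a smooth cutoff to the $j$th cube, which vanishes within $\eps\delta$ of its boundary and equals one beyond $2\eps\delta$. Call $j$ \emph{good} if the event in \eqref{eq:good} holds at $y_j$. Then $\E\|\chi-\sum_{j\text{ good}}\chi_j\|_2^2\to0$.

For good $j$, the map $y\mapsto\Psi^x(y,0)$ is a diffeomorphism on $|y-y_j|<M^{-4}$, and its image contains a ball of radius $M^{-7}$ about $\Psi^x(y_j,0)$. The corresponding piece of the Lagrangian manifold $\Psi(\{p=0\})$ is therefore the graph of a gradient $\nabla S_j$. After cutting off $S_j$ outside half of that ball, we may assume that it is defined on $\Rm^d$, with derivatives $O(M^C)$.

Let $a_j$ be a cutoff equal to one on $\operatorname{supp}\chi_j\times\{0\}$ and supported within $\delta^2$ of this set. Define $A_j$ by
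\[
A_je^{iS_j/\eta}=(a_j\circ\Psi^{-1})(x,-i\eta\nabla)U_T\chi_j.
\]
With probability tending to one, the variable $N$ of Lemma \ref{lem:egorov} is at most $\delta^{-d-1}$ for all the $\chi_j$. Then $U_T\chi_j=A_je^{iS_j/\eta}+O(\eta\delta^{-C})$ in $\sL^2$. Moreover,
\[
-i\eta\,e^{iS_j/\eta}\nabla A_j=\Big((p-\nabla S_j)\,a_j\circ\Psi^{-1}-i\eta\nabla_x(a_j\circ\Psi^{-1})\Big)(x,-i\eta\nabla)\,U_T\chi_j.
\]
The first symbol vanishes on $\Psi(\{p=0\})$. A second use of Lemma \ref{lem:egorov} thus gives $\|A_j\|_{H^1}\le\delta^{-C}$.

If $x\in\operatorname{supp}A_j$, then $(x,\nabla S_j(x))$ is within $M^C\delta^2$ of $\Psi(\operatorname{supp}\chi_j\times\{0\})$. For different $j$, these sets are at least $\eps\delta/M$ apart. Hence
\begin{equation}\label{eq:sep}
|\nabla S_j-\nabla S_l|>2\ell\quad\text{on }\operatorname{supp}A_j\cap\operatorname{supp}A_l,\qquad j\ne l.
\end{equation}

\emph{Step 3: the intensity has no intermediate frequencies.} Taylor's formula and Plancherel's identity in $p$ give
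\[
\mW(A_je^{iS_j/\eta})=b_je^{iS_j/\eta}+O(\eta\delta^{-C})\ \text{ in }\sL^2(\dd x\,\dd p),\qquad b_j(x,p)=\overline{\hat g(\nabla S_j(x)-p)}\,A_j(x).
\]
Here $\|b_j\|_2+\|\nabla_xb_j\|_2\le\delta^{-C}$. Up to an error that tends to zero in $\sL^1$ in probability, $I(\cdot\,;0)$ is therefore the sum of $b_j\bar b_le^{i(S_j-S_l)/\eta}$ over good $j,l$.

For $j=l$, the factor $1-\zeta_0(\ell\xi)$ of $\zeta$ gives $\|\Pi_1|b_j|^2\|_1\lesssim\ell\delta^{-C}$. For $j\ne l$, we use the other factor. Taylor's formula gives
\[
\zeta_0(-i\eta\nabla_x/\ell)\big(b_j\bar b_le^{i(S_j-S_l)/\eta}\big)=\zeta_0\Big(\frac{\nabla S_j-\nabla S_l}\ell\Big)b_j\bar b_le^{i(S_j-S_l)/\eta}+O(\eta\ell^{-2}\delta^{-C})\quad\text{in }\sL^1,
\]
and the main term vanishes by \eqref{eq:sep}. Summing over the $O(\delta^{-2d})$ pairs proves the claim for $\Pi_1$.

\emph{Step 4: the operator $\Pi_2$.} By \eqref{eq:galilei}, $\E|\Pi_2I|$ depends only on $(x-y-\kappa Tq,\,p-\eta q)$. The integral to be estimated thus equals $\E\int|\Pi_2I|(0,0;(y,q))\,\dd y\,\dd(\eta q)$. Let $\mathsf F\psi(x)=(2\pi\eta)^{-d/2}\hat\psi(x/\eta)$. Up to a constant factor, $I(0,0;(y,q))$ equals $I(\eta q,-y;0)$ computed with $(g,\chi,U_T)$ replaced by $(\hat\chi,\hat g,\mathsf FU_T^*\mathsf F^{-1})$. This turns $\Pi_2$ into $\Pi_1$.

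By time reversal, $U_T^*$ has the law of the propagator with $\kappa$ replaced by $-\kappa$. Conjugation by $\mathsf F$ exchanges $x$ and $p$ in $\Op(a)$, up to a sign. So Lemma \ref{lem:egorov} holds for the new operator with the rotated flow. Step 1 applies to $\partial_p\Psi^p$ in the same way. Steps 2 and 3 only used that the source is in $C_c^\infty$ and the window in $\mathcal S$. The claim for $\Pi_2$ follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:LV}}\label{sec:LV}

\begin{proof}
Passing to subsequences, we may assume that one of the following holds:
\[
\text{(A) }\eta\ge\eps^{1/5};\qquad\text{(B) \eqref{S} and }\eta>e^{-\eps^{-5}};\qquad\text{(C) \eqref{S} and }\eta\le e^{-\eps^{-5}}.
\]
In cases (A) and (B) we redefine $\zeta=0$. Let $I^\flat=(1-\Pi_1)(1-\Pi_2)I$, and define $S^\flat$ as $S$ with $I^\flat$ in place of $I$. By Lemma \ref{lem:caustic} and translation invariance,
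\[
\E\int|I-I^\flat|(x,p;0)\,\dd x\,\dd p\to0,\qquad\eps^d\,\E\int|S-S^\flat|\,\dd x\,\dd p\to0.
\]
Also $\min(I,I^2)\le4|I^\flat|^2+2|I-I^\flat|$. It thus suffices to show that the following two quantities tend to zero:
\[
\mathsf E_1=\E\int|I^\flat(x,p;0)|^2\dd x\,\dd p,\qquad\mathsf E_2=\eps^d\,\E\int|S^\flat-\E S^\flat|^2\dd x\,\dd p.
\]

\emph{Step 1: reduction to $P_t$.} Let $g_\eta=\eta^{-d}g(\cdot/\eta)$, and let $(\cdot,\cdot)$ be the $\sL^2$ inner product. Both $I(\cdot\,;0)$ and $S$ are of the form $(\mT_{(x,p/\eta)}g_\eta,\varrho_T\mT_{(x,p/\eta)}g_\eta)$. For $I$, the operator $\varrho$ is $\chi\otimes\bar\chi$. For $S$, it is the integral of the translates of $\chi\otimes\bar\chi$ against $|b(\eps y)|^2$. As a function of $(x,p/\eta)$, such an expression is the symplectic Fourier transform of the product of $\check\varrho_T(w)$ and the conjugate of $(g_\eta,\mT_wg_\eta)$. The operator $\Pi_1$ multiplies the latter factor by $\zeta(q)$, and $\Pi_2$ multiplies $\check\varrho$ by $\zeta(y/\eta)$. Plancherel's identity and \eqref{eq:fourth} give
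\[
\mathsf E_1=\eta^{-d}(F_g,P_TF_\chi),\qquad\mathsf E_2=\eta^{-d}\big(F_g,(P_T-P_T^0)F_b\big),
\]
where
\[
F_g=|(g,\mT_{(y/\eta,\eta q)}g)|^2(1-\zeta(q))^2,\quad F_\chi=|(\chi,\mT_{(y,q)}\chi)|^2(1-\zeta(y/\eta))^2,\quad F_b=F_\chi\,\eps^{-d}\big|\widehat{|b|^2}(q/\eps)\big|^2.
\]
The functions $(g,\mT_wg)$ and $(\chi,\mT_w\chi)$ are Schwartz, so $\|F_g\|_*+\|F_\chi\|_*\lesssim1$.

Set $n=h^2T\asymp\min(\eta^{-2},\eps^{-2/3})$. Then $n\to\infty$ and $h/\eta\asymp n^{1/2}$. If $\kappa<1$, we have
\[
\|F_g\|_\sharp\lesssim\int\frac{1-\zeta(q)}{\aver q^d\aver{\eta q}}\,\dd q,\qquad\|F_\chi\|_\sharp\lesssim\int\frac{1-\zeta(y/\eta)}{(\eta+|y|)^d\aver y}\,\dd y.
\]
In case (B), these integrals are $O(\log\frac1\eta)$. In case (C) they are $O(\log\frac1\ell)$, because $\zeta=1$ for $2/\ell\le|\xi|\le\ell/\eta$. In both cases they are $O(\eps^{-5})=O(n^8)$.

Fix $\delta\in(0,\frac12)$. For $t\ge\delta T$, write $(F_g,P_tf)=(P^*_{t/2}F_g,P_{t/2}f)$ and apply Proposition \ref{prop:nash} to both factors. In case (A) we use \eqref{eq:nashA} with $h=1$ and $\omega=\kappa\gtrsim T$. Otherwise we use \eqref{eq:nashB}. We obtain
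\begin{equation}\label{eq:pair}
\eta^{-d}|(F_g,P_tf)|\le C_\delta\begin{cases}T^{-7d/6}\|f\|_*&\text{in case (A)},\\ n^{-d/6}\|f\|_*+e^{-c\delta n}\|f\|_\sharp&\text{in cases (B) and (C)}.\end{cases}
\end{equation}
Taking $f=F_\chi$ shows that $\mathsf E_1\to0$.

\emph{Step 2: the variance.} Duhamel's formula gives
\[
\mathsf E_2=\eta^{-d}\int_0^T(F_g,P_{T-t}\Sigma_t)\,\dd t,\qquad\Sigma_t=\mathcal JP_t^0F_b.
\]
A segment starting at $y$ has at least a third of its length outside the ball of radius $|y|/2$ about the origin. Hence
\[
P_t^0F_b(y,q)=F_b(y-\kappa tq,q)\,e^{-2\int_0^tD(y-\kappa sq)\dd s}\le F_b(y-\kappa tq,q)\,e^{-ct[y]^2}.
\]
On the support of $F_b$ we have $|q|\lesssim\eps$, and so $|\kappa tq|\lesssim\eta$. It follows that
\begin{equation}\label{eq:source}
\|\Sigma_t\|_1\lesssim\aver t^{-1-d/2},\qquad\|\Sigma_t\|_\infty\lesssim1.
\end{equation}
The times $t\ge(1-\delta)T$ thus contribute at most $C\eta^{-d}\|F_g\|_\infty\,\delta T^{-d/2}\lesssim\delta$ to $\mathsf E_2$. In case (A), the other times contribute at most $C_\delta T^{1-7d/6}$ by \eqref{eq:pair}, which tends to zero.

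In cases (B) and (C), \eqref{S} gives, for every $m$,
\begin{equation}\label{eq:source2}
\Sigma_t(y,q)\lesssim[y]^2e^{-ct[y]^2}\aver y^{-m}\aver q^{-m}.
\end{equation}
Moreover $\Sigma_t$ vanishes unless $y$ is within $C\eta$ of the support of $1-\zeta(\cdot/\eta)$. Integrating \eqref{eq:source2} in $t$ therefore gives $\int_0^T\|\Sigma_t\|_\sharp\dd t\lesssim n^8$, as for $F_\chi$. With $t_0=h^{-2}$, we also have $\int_{t_0}^T\|\Sigma_t\|_*\dd t\lesssim\log n$, since $\|\Sigma_t\|_*\lesssim1/t$.

The times $t\le t_0$ must be grouped. Let $\Sigma=\int_0^{t_0}P_{t_0-t}\Sigma_t\,\dd t$. By \eqref{eq:source} and \eqref{eq:lyap}, $\|\Sigma\|_1\lesssim1$ and $\|\Sigma\|_\sharp\lesssim n^8$. We claim that $\|\Sigma\|_\infty\lesssim1$, which is clear if $\kappa\ge1$. If $\kappa<1$, then \eqref{eq:source2} and the inequality $\aver w_h\le|y|+h\aver q$ give
\[
\Sigma_t\lesssim t^{-1}\min\big(\sqrt t\aver w_h,\ (\sqrt t\aver w_h)^{-1}\big),\qquad t\le t_0.
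\]
By \eqref{eq:lyap} with $j=\pm1$, the function $P_{t_0-t}\Sigma_t$ obeys the same bound. Its integral in $t$ is bounded uniformly in $w$, which proves the claim.

We now apply \eqref{eq:pair} to $\Sigma$, and to $\Sigma_t$ for $t_0\le t\le(1-\delta)T$. This gives
\[
\mathsf E_2\le C\delta+C_\delta\big(n^{-d/6}\log n+n^8e^{-c\delta n}\big).
\]
Letting $n\to\infty$ and then $\delta\to0$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

\begin{proof}
Fix $\eps$ and $0\ne\chi\in C_c^\infty$. Use the same Brownian field in \eqref{eq:IS0} for all $\eta$, so that $\Psi$ does not depend on $\eta$. Let $\rho$ be the image of $|\chi|^2\dd y$ under $\Psi^x(\cdot,0)$. Given $\varphi\in C_c^\infty$, apply Lemma \ref{lem:egorov} to a cutoff $a$ equal to one on $\operatorname{supp}\chi\times\{0\}$, and to $a\cdot(\varphi\circ\Psi^x)$. This shows that
\begin{equation}\label{eq:weak}
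\int\varphi\,|U_T\chi|^2\dd x\to\int\varphi\,\dd\rho\quad\text{in probability as }\eta\to0.
\end{equation}
Let $O$ be an open ball. We claim that $\E\|\rho\|_{\sL^2(O)}^2=\infty$, where the norm is infinite if $\rho$ has no density on $O$. By the area formula,
\[
\|\rho\|_{\sL^2(O)}^2\ge\int1_O(\Psi^x(y,0))\,\frac{|\chi(y)|^4}{|\det\partial_y\Psi^x(y,0)|}\,\dd y.
\]
Work in the variable $z$. The integrals of $\nabla\dd B$ and $\nabla^2\dd B$ along a ray are independent Brownian motions, since $\nabla^3R(0)=0$. The first determines $\Psi^x(y,0)$, which has a nondegenerate Gaussian law. The second, $\mathsf H$, determines the Jacobian as in \eqref{eq:jacobian}. So it suffices to show that $\E|\det\partial_y\Psi^x|^{-1}=\infty$.

The pair $(\partial_y\Psi^x,\ \partial_y\Psi^p-\mathsf H\,\partial_y\Psi^x)$ solves a linear differential equation whose coefficients are polynomials in $\mathsf H$. The determinant is thus a smooth function of $\mathsf H\in C([0,z])$. It equals $1$ at $\mathsf H=0$, and $-1$ at the path $\mathsf H_0(s)=-\frac{\eps\pi^2s}{2z^2}\operatorname{diag}(1,0,\dots,0)$. Write $\mathsf H=\mathsf H^\perp+\lambda\mathsf H_0$, with $\lambda$ a normal variable independent of the centered Gaussian process $\mathsf H^\perp$. With positive probability, $\mathsf H^\perp$ is so small that the determinant changes sign for $\lambda\in[0,1]$. Its reciprocal is then not integrable in $\lambda$. This proves the claim.

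(i) Take $\chi=u_0(\eps\cdot)$, and suppose that the conclusion holds for almost every $r$. Let $Y_L(r)$ be the average of $|\phi^\theta(z,r,x)|^2$ over $|x|<L$. It converges in law to the same average of $|\phi|^2$. Its mean converges to the mean of that limit, since \eqref{eq:Zcov} only requires $\eta\to0$. So it is uniformly integrable. Since $M_{1,1}(z,r,x,y)\to0$ as $|x-y|\to\infty$, we get
\[
\lim_{L\to\infty}\lim_{\eta\to0}\E|Y_L(r)-M_{1,1}(z,r,0,0)|=0.
\]
Averaging at the scale $\eta L$ does not change the limit in \eqref{eq:weak}. By dominated convergence, $\rho$ almost surely has the bounded density $M_{1,1}(z,\eps x,0,0)$. This contradicts the claim.

(ii) By \eqref{eq:weak}, weak lower semicontinuity of the norm and Fatou's lemma, $\E\int_O|U_T\chi|^4\dd x\to\infty$ as $\eta\to0$. By \eqref{eq:galilei}, the law of $|v_\xi(T,x)|$ does not depend on $(\xi,x)$. Minkowski's inequality then gives $\E|U_T\chi(x)|^4\le\|\hat\chi\|_1^4\,\E|v_0(T,0)|^4$. Hence $\E|v_0(T,0)|^4\to\infty$ as $\eta\to0$, for each fixed $\eps$. For $\eps=1/j$, we choose $\eta\le1/j$ such that this moment exceeds $j$.
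\end{proof}

\section{Conclusions}

For broad beams and plane waves in a smooth It\^o-Schr\"odinger medium, speckle becomes circular Gaussian as soon as the optical depth is large and the wave has spread over many correlation lengths. No further relation between these two quantities is needed, and neither condition can be removed. This is a statement about distributions, since rare caustics can make the fourth moment diverge in the same limit.

For the paraxial equation we used $\theta|\log\theta|=o(\eta^3)$, which we do not claim to be optimal. Rays move laterally by $\theta/\eta$ while crossing one correlation length, so we expect $\theta=o(\eta)$ to suffice, but we have not proved this. Tightness in H\"older spaces, known under \eqref{eq:old} from \cite{BN}, and non-Gaussian media are also not treated here in the range \eqref{eq:regime}.

\end{document}
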